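\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{quest}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{On generic automorphisms of Calabi--Yau manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every finite group is the automorphism group of the generic member of a complete family of polarized simply connected Calabi--Yau manifolds. The family can be taken one-dimensional. If the group is abelian, it can moreover be made to act trivially on the second cohomology, and so to preserve every Ricci-flat K\"ahler metric. We also prove that every finite group acts faithfully on a rigid Calabi--Yau manifold, with any prescribed character on the volume form.
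\end{abstract}

\subjclass[2020]{Primary 14J32; Secondary 14J50, 14J10, 14M25}
\keywords{Calabi--Yau manifolds, automorphisms, crepant resolutions}

\maketitle

\section{Introduction}

By a \emph{Calabi--Yau manifold} we mean a simply connected complex projective manifold $X$ of dimension $n\geq3$ with trivial canonical bundle and $H^i(X,\OO_X)=0$ for $0<i<n$. As in Nikulin's work on K3 surfaces \cite{Nik}, an automorphism is called \emph{symplectic} when it fixes the holomorphic volume form. For an ample class $L$, the group $\Aut(X,L)$ of automorphisms fixing $L$ is finite. It is the group of holomorphic isometries of the Ricci-flat metric in the class $L$.

Any finite group acts on some Calabi--Yau manifold, for instance by permuting the coordinates of a Fermat hypersurface. Such symmetries are usually lost under deformation: a generic Calabi--Yau hypersurface has no automorphisms \cite{MM}. In some families, however, every member is forced to have automorphisms. For polarized K3 surfaces this happens only in degree $2$, where the generic group is $\Z/2\Z$. For the known hyperk\"ahler manifolds the generic groups are solvable, by \cite{Bea}, \cite{BNS}, \cite{MW}. Among Calabi--Yau threefolds, $(\Z/8\Z)^2$ acts on a complete family in \cite{GPo}, and the symmetric group $S_5$ acts on a suitable resolution of the mirror quintic family (cf.\ \cite{Sta}). This leads to the following problem, which to our knowledge has not been answered.

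\begin{quest}\label{question}
Which finite groups occur as $\Aut(X,L)$ for the generic point of a component of the moduli space of polarized Calabi--Yau manifolds?
\end{quest}

We prove that there is no restriction at all.

\begin{theorem}\label{main}
Let $G$ be a finite group.
\begin{itemize}
\item For every finite abelian group $A$, the moduli space of polarized Calabi--Yau manifolds has a one-dimensional component whose generic member satisfies $\Aut(X,L)\simeq A\times G$. This group is symplectic, and $A$ is the kernel of the action of $\Aut(X)$ on $H^2(X,\Z)$.
\item There is a rigid polarized Calabi--Yau manifold with $\Aut(X,L)\simeq\Z/d\Z\times G$, where $d$ is a multiple of $|G|$, the group $G$ is symplectic, and $\Z/d\Z$ acts faithfully on the volume form.
\end{itemize}
\end{theorem}

The two parts are Theorems \ref{one} and \ref{rigid}, and the case $A=0$ answers Question \ref{question}.

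Our manifolds are crepant resolutions of abelian quotients. In the first part these are the Greene--Plesser quotients of the Dwork pencil \cite{GPl}, resolved torically as in \cite{Bat}. In the second they are quotients of a product, in the manner of Cynk and Hulek \cite{CH}. Permutations obviously act on the singular quotients. The difficulty is to find a \emph{smooth} projective crepant model on which they still act, and for the full symmetric group no toric construction does this beyond the quintic (Remark \ref{obstruction}). We show in Section \ref{triang} that it can be done when the number of permuted coordinates is fixed and the degree is suitably large. The resolutions are constructed in Section \ref{resol}. Their deformations and automorphisms are computed in Sections \ref{dimone} and \ref{dimzero}.

\section{Automorphisms of polarized Calabi--Yau manifolds}

For a Calabi--Yau manifold, $\mathrm{Pic}(X)=H^2(X,\Z)$ is torsion free and $h^1(T_X)=h^{n-1,1}(X)$. We say that $X$ is \emph{rigid} if this number is zero.

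\begin{theorem}[\cite{MaMu}, \cite{Tian}, \cite{Vie}]\label{moduli}
Polarized Calabi--Yau manifolds form a smooth separated Deligne--Mumford stack whose connected components are of finite type. Near $(X,L)$ it is the quotient of a ball of dimension $h^1(T_X)$ by $\Aut(X,L)$.
\end{theorem}

In particular each connected component is irreducible, and $\Aut(X,L)$ is constant on a dense open subset of it.

\begin{defi}
This group is the \emph{generic automorphism group} of the component.
\end{defi}

By the local description in Theorem \ref{moduli}, the generic automorphism group embeds in the automorphism group of \emph{every} member of the component.

We compute $h^1(T_X)$ with the McKay correspondence. In bidegree $(n-1,1)$ only fixed components of codimension two contribute, and it reads as follows.

\begin{theorem}[\cite{BD}, \cite{Yas}]\label{mckay}
Let $V$ be a projective manifold with trivial canonical bundle, $H$ a finite abelian group of automorphisms fixing the volume form, and $X\to V/H$ a projective crepant resolution. Then
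$$h^1(T_X)=\dim H^1(T_V)^H+\sum_{h\in H}\dim\Big(\bigoplus_Z H^0(Z,\det N_{Z/V})\Big)^H,$$
where $Z$ runs over the components of codimension two of the fixed locus of $h$.
\end{theorem}

The next lemma will provide the polarizations.

\begin{lemma}\label{polar}
Let $X$ be a Calabi--Yau manifold, and let $\Theta$ be the group of automorphisms of $H^2(X,\Z)$ preserving the intersection form of degree $n$. Let $U\subset H^2(X,\Q)$ be a subspace containing an integral ample class $L_0$. Then there are classes $\ell\in U$, arbitrarily close to $L_0$, whose stabilizer $\Theta_\ell$ fixes $U$ pointwise.
\end{lemma}

\begin{proof}
For $\ell$ ample put
$$\|x\|_\ell^2=2(x\cdot\ell^{n-1})^2/\ell^n-x^2\cdot\ell^{n-2}.$$
By the Hodge index theorem this is a Euclidean norm on $H^2(X,\R)$. It depends continuously on $\ell$ and is invariant under $\Theta_\ell$, so $\Theta_\ell$ is finite. For $\theta\in\Theta_\ell$ we have $\|\theta L_0-L_0\|_\ell\leq2\|L_0-\ell\|_\ell$. Since $\theta L_0-L_0$ is integral, $\Theta_\ell\subset\Theta_{L_0}$ for $\ell$ close to $L_0$. It remains to take $\ell$ outside the finitely many proper subspaces of $U$ of the form $U\cap\ker(\theta-1)$, $\theta\in\Theta_{L_0}$.
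\end{proof}

\section{Symmetric triangulations}\label{triang}

\begin{defi}
A lattice triangulation of a polytope is \emph{unimodular} if the vertices of each maximal simplex form an affine basis of the lattice. It is \emph{regular} if its maximal simplices are the domains of linearity of a convex function. We call it \emph{good} if it has both properties.
\end{defi}

We need two known results.

\begin{theorem}[Knudsen--Mumford--Waterman, {\cite[Chapter III]{KKMS}}]\label{kmw}
For every lattice polytope $Q$ there is an integer $c\geq1$ such that $cQ$ has a good triangulation.
\end{theorem}

\begin{theorem}[\cite{DHZ}, {\cite[Section 2]{HPPS}}]\label{chimney}
If $Q$ has a good triangulation and $f$ is an integral affine function, non-negative on $Q$, then $\{(q,z):q\in Q,\ 0\leq z\leq f(q)\}$ has a good triangulation.
\end{theorem}

From now on we fix a finite group $G$ and a finite abelian group $A$ of exponent $m$. We number the elements of $A\times G\times\{1,2,3,4\}$ from $1$ to $k=4|A||G|$. For $i\leq k$ let $\gamma_i\in A$ be the first component of the $i$-th element, and for $i>k$ put $\gamma_i=0$. Every element of $A$ occurs at least four times among the $\gamma_i$, and $\sum\gamma_i=0$.

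Let $W$ be the group of permutations of $\{1,\ldots,k\}$ preserving the $\gamma_i$; it is a product of symmetric groups, and we let it fix all $i>k$. Left multiplication on the second component embeds $G$ in $W$ as a group of even permutations.

For a multiple $d$ of $m$ and for $r>k$, consider the simplex
$$\Sigma_r=\Big\{b\in\R^r_{\geq0}:\sum b_i=d\Big\}$$
with respect to the affine lattice $\{b\in\Z^r:\sum b_i=d,\ \sum b_i\gamma_i=0\}$. The point of the following statement is that $d$ does not depend on $r$, so that we may afterwards take $r=d$ or $r=2d$.

\begin{prop}\label{symtri}
There are arbitrarily large multiples $d$ of $m|G|$ such that, for every $r>k$, the simplex $\Sigma_r$ has a $W$-invariant good triangulation.
\end{prop}

\begin{proof}
Let $\Lambda=\{b\in\Z^k:\sum b_i\gamma_i=0\}$. Let $C\subset\R^k$ be the cone defined by $b_i\geq b_j$ for all $i<j$ with $\gamma_i=\gamma_j$. It is a closed chamber of the reflection group $W$, so it meets every orbit exactly once. The polytope $Q=\{b\in C:b_i\geq0,\ \sum b_i\leq1\}$ is rational. Choose a large multiple $d_0$ of $m|G|$ such that $d_0Q$ has its vertices in $\Lambda$. By Theorem \ref{kmw} there is a multiple $d$ of $d_0$ such that $dQ$ has a good triangulation.

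Let $\Sigma_r^+=\Sigma_r\cap(C\times\R^{r-k})$. Forgetting $b_r$ identifies the lattice of $\Sigma_r$ with $\Lambda\times\Z^{r-k-1}$. The polytope $\Sigma_r^+$ is then obtained from $dQ$ by adding successively the coordinates $b_j$, $k<j<r$, subject to
$$0\leq b_j\leq d-b_1-\cdots-b_{j-1}.$$
By Theorem \ref{chimney} it has a good triangulation, given by a convex function $\varphi$.

Now translate this triangulation by $W$. For $w\in W$, the set $C\cap wC$ is a face of $C$ fixed pointwise by $w$. Hence, for two simplices $\tau,\tau'$ of $\Sigma_r^+$, the intersection $\tau\cap w\tau'$ is the part of $\tau\cap\tau'$ lying over that face, and it is a face of both $\tau$ and $w\tau'$. So we obtain a $W$-invariant triangulation of $\Sigma_r$. It is unimodular because $W$ preserves the lattice.

Extend $\varphi$ to a continuous $W$-invariant function, and put $\psi=\sum|b_i-b_j|$, summed over $i<j\leq k$ with $\gamma_i=\gamma_j$. Across a wall between two maximal simplices of the same chamber, $\psi$ is affine and $\varphi$ is strictly convex. Across a wall between two chambers, $\psi$ is strictly convex. Thus $\varphi+K\psi$ is strictly convex across every wall for $K\gg0$, and the triangulation is regular.
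\end{proof}

\begin{rem}\label{obstruction}
The degree has to be large. Let $A=0$, and suppose that the face spanned by $j\geq4$ vertices has an $S_j$-invariant unimodular triangulation. The simplex containing the barycentre in its relative interior is invariant and has at most $j$ vertices. These form either a fixed point or the orbit of a vector $(u,\ldots,u,v)$, and in the second case unimodularity gives $v=u\pm1$. So $d\equiv0,\pm1\pmod j$. For $d\geq6$ this fails at $j=d-2$. Therefore no resolution of the kind used below is equivariant for the whole of $S_d$.
\end{rem}

\section{Equivariant crepant resolutions}\label{resol}

Fix $d>mk^2$ as in Proposition \ref{symtri}. The hypersurface
$$F_t:\quad y_1^d+\cdots+y_d^d=t\,y_1\cdots y_d$$
of $\PP^{d-1}$ is smooth for $t^d\neq d^d$, and it is then transversal to all torus orbits. We treat two cases together:
\begin{itemize}
\item[I.] $s=1$ and $V=F_t$, with $t^d\neq0,d^d$;
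\item[II.] $s=2$, $A=0$ and $V=F_0\times F_0$.
\end{itemize}
Thus $V\subset\Pi=(\PP^{d-1})^s$. The coordinates $y_1,\ldots,y_r$, with $r=sd$, are divided into $s$ \emph{blocks}, and $G$ permutes some of those in the first block. We put $u_i=y_i^d$ and denote the standard basis of $\Z^r$ by $e_1,\ldots,e_r$.

Let $\zeta$ be a primitive $d$-th root of unity. For $b\in\Z^r$ let $[b]$ be the automorphism $y_i\mapsto\zeta^{b_i}y_i$ of $\Pi$. Set
$$\widetilde N=\Big\{b\in\Z^r:\sum b_i\equiv0\ (\mathrm{mod}\ d),\ \sum b_i\gamma_i=0\Big\},\qquad H=\{[b]:b\in\widetilde N\}.$$
Let $\Gamma\supset H$ be the group of all $[b]$ preserving $V$. The field $\C(V)^\Gamma$ is generated by the ratios $u_i/u_j$ with $i,j$ in the same block.

In case I, $\Gamma$ is defined by $\sum b_i\equiv0\pmod d$, and $[b]\mapsto\sum b_i\gamma_i$ gives $\Gamma/H\simeq A$. In case II, $[b]\mapsto\sum b_i$ gives $\Gamma/H\simeq\Z/d\Z$. In both cases $G$ normalizes $H$ and centralizes $\Gamma/H$, and $(\Gamma/H)\times G$ acts faithfully on $V/H$. The element $[b]$ multiplies the volume form of $V$ by $\zeta^{\sum b_i}$. The group $G$ fixes it, because it consists of even permutations.

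\begin{prop}\label{resolution}
There is a projective crepant resolution $X\to V/H$ to which the action of $(\Gamma/H)\times G$ lifts, and $X$ is a Calabi--Yau manifold. In case I the manifolds $X=X_t$ form a smooth family.
\end{prop}

\begin{proof}
The toric variety $\Pi/H$ has as its lattice $\widetilde N$ modulo the $s$ vectors $\sum e_i$, each summed over one block. Its cones correspond to the sets $J$ of indices which omit at least one index from each block. The cone of $J$ is $\R^J_{\geq0}$ with the lattice $\widetilde N\cap\Z^J$. This is the cone over a face of $\Sigma_r$, which lies at height one for the integral function $\frac1d\sum b_i$. Hence the triangulation of Proposition \ref{symtri} defines a $G$-equivariant toric morphism $P\to\Pi/H$. It is crepant because all new rays are generated at height one, and projective by regularity. The variety $P$ is smooth by unimodularity.

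The $u_i$ of the $j$-th block are $H$-invariant and have no common zero. They generate a line bundle on $\Pi/H$, whose pull-back to $P$ we call $M_j$. Since $y_1\cdots y_r$ is invariant, $\sum M_j=-K_P$. The $s$ equations of $V$ are sections of the $M_j$; let $X\subset P$ be their zero scheme.

Each torus orbit of $P$ maps smoothly onto an orbit of $\Pi/H$, which is an \'etale quotient of an orbit of $\Pi$. So $X$ is transversal to all orbits. It follows that $X$ is smooth and birational to $V/H$, and $K_X$ is trivial by adjunction. The group $\Gamma/H$ lies in the torus of $P$, so it acts on $X$. The variety $P$ does not depend on $t$, which gives the smooth family.

Quotient singularities are rational, so $H^i(\OO_X)=H^i(\OO_V)^H$. This vanishes for $0<i<\dim X$: in case II the volume forms of the two factors are not fixed by $[e_d-e_{d+1}]\in H$.

Finally, $\widetilde N$ is generated by the vectors $e_i-e_{k+1}$, $i>k+1$, together with its vectors supported on $\{1,\ldots,k+1\}$. Each of these has two zero coordinates in every block. The corresponding automorphism fixes a line pointwise in each factor of $\Pi$, hence fixes a point of $V$. Since $V$ is simply connected, so is $V/H$ by \cite{Arm}. A resolution of quotient singularities does not change the fundamental group \cite[Theorem 7.8]{Kol}, so $X$ is simply connected.
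\end{proof}

The rays of $P$ are the lattice points $b\in\Sigma_r$ with at least one zero coordinate in each block. Let $D_b$ be the intersection of $X$ with the corresponding toric divisor. By transversality the $D_b$ are reduced and have no common components. Moreover:
\begin{itemize}
\item[(a)] $D_b$ maps onto the image of $V\cap\{y_i=0\text{ whenever }b_i>0\}$. It is non-empty exactly when $b$ has at least two zero coordinates in each block. It is exceptional over $V/H$ unless $b$ is a vertex of $\Sigma_r$.
\item[(b)] The section $u_i$ has divisor $\sum_b b_iD_b$ on $X$.
\end{itemize}

For a $G$-orbit $O$ of rays put $D_O=\sum_{b\in O}D_b$, and let $U\subset H^2(X,\Q)$ be spanned by the classes of the $D_O$. By (b), applied with $i>k$, it contains the classes $M_j|_X$. It also contains the restriction of a $G$-invariant ample class of $P$. By Lemma \ref{polar} we can choose an integral class $L\in U$, restricted from an ample class of $P$, such that
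\begin{equation}\label{star}
\text{every element of $\Theta$ fixing $L$ fixes $U$ pointwise.}
\end{equation}
In case I one class $L$ works for all $t$, because parallel transport preserves the intersection form and the classes coming from $P$. By construction $(\Gamma/H)\times G\subset\Aut(X,L)$.

\begin{lemma}\label{perm}
Let $f\in\Aut(X,L)$. Suppose that there is a permutation $\sigma$ of the indices, preserving each block, such that $f^*(u_i/u_j)=u_{\sigma(i)}/u_{\sigma(j)}$ for $i,j$ in the same block. Then $f\in(\Gamma/H)\times G$.
\end{lemma}

\begin{proof}
Let $b$ be a ray which is not a vertex and has $D_b\neq\emptyset$, and let $O$ be its orbit. By \eqref{star}, $f$ fixes the class of $D_O$. An effective exceptional divisor is the only member of its linear system, so $f$ maps a component of $D_b$ onto a component of some $D_{b'}$ with $b'\in O$. Comparing the orders of $u_i/u_j$ by means of (b), we get $b_{\sigma(i)}-b_{\sigma(j)}=b'_i-b'_j$. Both $b$ and $b'$ have minimum $0$ in each block, so
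$$b\circ\sigma=b'\in Gb.$$

Take $b=e_j+(d-1)e_{j'}$ with distinct $j,j'>k$. This vector is fixed by $G$, so $\sigma(j)=j$ for all $j>k$. Next take
$$b=\big(m,2m,\ldots,km,\ d-\tfrac12mk(k+1),\ 0,\ldots,0\big).$$
Its first $k$ coordinates are distinct, so $\sigma\in G$. After composing with an element of $G$, the automorphism $f$ is therefore trivial on $\C(V)^\Gamma$. Hence it lies in the Galois group $\Gamma/H$ of $\C(X)$ over this field.
\end{proof}

\begin{lemma}\label{defo}
Suppose that no Laurent monomial $y^c/(y_iy_j)$ is $H$-invariant, where $i\neq j$ and $y^c$ is a monomial in the other variables with the same multidegree as $y_iy_j$. Then $h^1(T_X)=\dim H^1(T_V)^H$.
\end{lemma}

\begin{proof}
A fixed component of codimension two of an element of $H$ has the form $Z=V\cap\{y_i=y_j=0\}$. It is $H$-stable. As a representation, $H^0(Z,\det N_{Z/V})$ is spanned by the given Laurent monomials. Now apply Theorem \ref{mckay}.
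\end{proof}

We also recall that $H^1(T_{F_t})$ is equivariantly isomorphic to the degree $d$ part of the Jacobian ring of $F_t$.

\section{Families of dimension one}\label{dimone}

In this section we are in case I.

\begin{lemma}\label{monomials}
The only $H$-invariant monomials of degree $d$ are $u_1,\ldots,u_d$ and $y_1\cdots y_d$.
\end{lemma}

\begin{proof}
Let $y^c$ be invariant of degree $d$. Then $b\mapsto\frac1d\sum c_ib_i\in\Q/\Z$ is a character of $\Z^d/\widetilde N\subset\Z/d\Z\times A$. So there are an integer $0\leq j<d$ and a homomorphism $\chi:A\to\Q/\Z$ with
$$c_i/d\equiv j/d+\chi(\gamma_i)\pmod{\Z}.$$
For $i>k$ this gives $c_i\geq j$, hence $j\leq1$ because $d>2k$.

If $\chi\neq0$, some value of $\chi$ has a representative in $[\frac12,1-\frac1m]$. Since $j/d<1/m$, we then have $c_i\geq d/2$ for at least four indices, which is impossible. So $\chi=0$ and all the $c_i$ are congruent to $j\in\{0,1\}$ modulo $d$. This gives the list.
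\end{proof}

On $F_t$ we have $S:=\sum u_i=t\,y_1\cdots y_d$, with $t\neq0$. By Lemma \ref{monomials}, the $u_i$ form a basis of $H^0(X_t,M_1)=H^0(F_t,\OO(d))^H$. This complete linear system maps $X_t$ onto the hypersurface
$$Y_t:\quad S^d=t^d\,u_1\cdots u_d.$$

\begin{lemma}\label{linear}
If a projective transformation maps $Y_t$ onto $Y_{t'}$, then it is a permutation of the coordinates $u_i$, and $t^d=t'^d$.
\end{lemma}

\begin{proof}
Let $\alpha\beta\neq0$. On the hyperplane $S=0$, the hypersurface $\alpha S^d+\beta\prod u_i=0$ is singular exactly where two coordinates vanish. Off this hyperplane, its only possible singular point is $(1:\cdots:1)$. So its singular locus has codimension three in $\PP^{d-1}$, and the polynomial is irreducible.

The point $(1:\cdots:1)$ lies on neither $Y_t$ nor $Y_{t'}$. Hence the singular locus of each spans the hyperplane $S=0$, and we can represent the transformation by a linear map $\phi$ with $\phi^*S=S$. Comparing equations, we find $c\neq0$ with
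$$t'^d\prod\phi^*u_i=(1-c)S^d+c\,t^d\prod u_i.$$
The left side is reducible, so $c=1$. Then $\phi^*u_i=\lambda_iu_{\sigma(i)}$ for a permutation $\sigma$. From $\phi^*S=S$ we get $\lambda_i=1$ for all $i$, and so $t^d=t'^d$.
\end{proof}

\begin{theorem}\label{one}
The pairs $(X_t,L)$, $t^d\neq0,d^d$, are dense in a one-dimensional component of the moduli space. Each of them has $\Aut(X_t,L)=A\times G$, and this group is symplectic. The kernel of the action of $\Aut(X_t)$ on $H^2(X_t,\Z)$ is $A$.
\end{theorem}

\begin{proof}
Let $f:(X_t,L)\to(X_{t'},L)$ be an isomorphism. Identify the two cohomology lattices by parallel transport. By \eqref{star}, $f$ preserves the class $M_1$, so it induces a projective transformation from $Y_t$ onto $Y_{t'}$. By Lemma \ref{linear} we have $t^d=t'^d$. For $t=t'$, Lemmas \ref{linear} and \ref{perm} give $f\in A\times G$. We saw in Section \ref{resol} that this group fixes the volume form.

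If a Laurent monomial as in Lemma \ref{defo} were invariant, its product with $y_1\cdots y_d$ would be an invariant monomial of degree $d$ involving exactly $d-2$ variables. This contradicts Lemma \ref{monomials}. So $h^1(T_{X_t})$ is the dimension of the invariant part of the Jacobian ring in degree $d$. The Jacobian ideal contains $du_i-t\,y_1\cdots y_d$ for all $i$, so by Lemma \ref{monomials} this dimension is at most $1$. On the other hand the map $t\mapsto(X_t,L)$ has finite fibres. By Theorem \ref{moduli}, it is dominant onto a component of dimension one.

Next we show that each non-empty $D_b$ is irreducible. Let $J$ be the set of indices with $b_i=0$. A dense open subset of $D_b$ is a bundle of connected tori over the quotient by $H$ of
$$\Big\{\sum_{i\in J}y_i^d=0\Big\}\subset(\C^*)^J/\C^*.$$
This variety is irreducible if $|J|\geq3$. If $J=\{i,j\}$, it consists of $d$ points. They are permuted transitively by $[e_i-e_{i'}]\in H$, where $i'\notin J$ is an index with $\gamma_{i'}=\gamma_i$. So $D_b$ is irreducible in both cases.

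The Picard number of $F_t$ is one, and every exceptional prime divisor of $X_t\to F_t/H$ is some $D_b$. Therefore the $D_b$ span $H^2(X_t,\Q)$. The group $A$ lies in the torus of $P$, so it preserves each $D_b$ and acts trivially on $H^2(X_t,\Z)$.

Conversely, an automorphism acting trivially on $H^2(X_t,\Z)$ fixes $L$, so it is an element $(a,g)$ of $A\times G$. It preserves every exceptional divisor $D_b$. The last vector $b$ in the proof of Lemma \ref{perm} has trivial stabilizer in $G$, so $g=1$.
\end{proof}

\begin{rem}
By the uniqueness part of Yau's theorem, $A$ preserves every Ricci-flat K\"ahler metric on $X_t$. For a K\"ahler class outside countably many proper linear subspaces, $A$ is the whole group of holomorphic isometries. Thus any finite abelian symmetry can persist under all small deformations of both the complex structure and the K\"ahler class.
\end{rem}

\section{Rigid manifolds}\label{dimzero}

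\begin{theorem}\label{rigid}
In case II the Calabi--Yau manifold $X$ is rigid and $\Aut(X,L)=\Z/d\Z\times G$. The group $G$ is symplectic, and $\Z/d\Z$ acts faithfully on the volume form.
\end{theorem}

\begin{proof}
Here $\widetilde N$ contains all the vectors $e_i-e_j$. So the $2d$ exponents of an $H$-invariant Laurent monomial are congruent modulo $d$. The Laurent monomials of Lemma \ref{defo} have an exponent $-1$ and an exponent $0$, so none of them is invariant.

We have $H^1(T_V)=H^1(T_{F_0})^{\oplus2}$, and this space is spanned by monomials of bidegree $(d,0)$ or $(0,d)$. The invariant ones are the $y_i^d$, which vanish in the Jacobian ring of $F_0$. Hence $h^1(T_X)=0$.

The same computation shows that $H^0(X,M_j)$ is spanned by the $u_i$ of the $j$-th block, with the single relation $\sum u_i=0$. These two complete linear systems define the composition
$$X\longrightarrow V/H\longrightarrow V/\Gamma=\PP^{d-2}\times\PP^{d-2}.$$
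The second map is finite, and its branch divisor consists of the $2d$ divisors $u_i=0$.

By \eqref{star}, an element of $\Aut(X,L)$ fixes $M_1$ and $M_2$. It therefore acts linearly on each factor $\PP^{d-2}$ and permutes the $d$ hyperplanes $u_i=0$ in it. Because $\sum u_i=0$ is the only linear relation, it acts as a permutation of the coordinates. Lemma \ref{perm} now gives $\Aut(X,L)=(\Gamma/H)\times G$. The action on the volume form was computed in Section \ref{resol}.
\end{proof}

\begin{rem}
Since $|G|$ divides $d$, any character $\chi:G\to\C^*$ takes values in the $d$-th roots of unity. Its graph is a copy of $G$ in $\Aut(X,L)$ which acts on the volume form through $\chi$. So every pair $(G,\chi)$ is realized on a rigid Calabi--Yau manifold.
\end{rem}

\begin{rem}
Our results concern $\Aut(X,L)$ and the kernel of the action on $H^2(X,\Z)$; we do not compute the whole group $\Aut(X)$. The dimensions $d-2$ and $2d-4$ depend on the constant in Theorem \ref{kmw} and are very large. We do not know whether an arbitrary non-abelian finite group can play the role of $A$ in Theorem \ref{one}.
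\end{rem}

\end{document}
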